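# Wavelet bases adapted to operators without heat kernel regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Li, Song and Yan constructed frames for $L^p(\mathbb R^n)$ and $H^1_L(\mathbb R^n)$ when $L$ has a bounded $H^\infty$-calculus and a Hölder continuous heat kernel with Gaussian bounds. We remove the Hölder hypothesis and replace the frame by an unconditional basis of $L$-molecules whose dual basis consists of $L^*$-molecules. The construction works on every doubling metric measure space and covers $H^p_L$ for arbitrarily small $p$. For Hardy spaces, pointwise kernel bounds can be replaced by $L^2$ off-diagonal bounds and local compactness. For self-adjoint $L$ the basis is orthonormal, band-limited and rapidly decaying.

## 1. Introduction

### 1.1. Previous results

Let $L$ be an injective operator of type $\omega<\pi/2$ on $L^2(\mathbb R^n)$. Duong, Li, Song and Yan [DLSY, Theorems 1.1 and 1.3] assume:

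- **(H1)** $L$ has a bounded $H^\infty$-calculus;
- **(H2)** the kernel of $e^{-zL}$ has Gaussian upper bounds;
- **(H3)** this kernel satisfies scale-invariant Hölder estimates in both variables.

They obtain an expansion $f=\sum\langle T^{-1}f,\psi^*_{j,\tau}\rangle\psi_{j,\tau}$ in $L^p$, $1<p<\infty$, and in $H^1_L$, with a square function characterization of the norms. The system is a frame obtained by fine sampling. No localization is proved for the dual system, which involves $T^{-1}$.

The strongest related results that I know are of three kinds.

1. For self-adjoint $L$ with Gaussian bounds, Hölder regularity and $e^{-tL}1=1$ on doubling spaces, there are localized band-limited *frames* for the Besov and Triebel–Lizorkin scales [CKP, KP, GKKP]. These extend constructions on spheres and compact homogeneous manifolds [NPW, GP].
2. Without regularity, $H^1_L$ has atomic or molecular decompositions [DY, HM, HLMMY]. Their building blocks depend on the function being decomposed.
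3. Wavelet *bases* exist on $\mathbb R^n$ [Me], compact manifolds [CF], stratified groups [Le] and spaces of homogeneous type [AH]. They describe the classical function spaces; for instance, the basis of [AH] describes the atomic space $H^1$ [FY]. There are also wavelets adapted to particular elliptic operators [AT, Ow].

I know of no earlier basis theorem for general $L$, even under (H1)–(H3).

### 1.2. Setting

Let $(X,d)$ be a metric space with a Borel measure $\mu$. Put $V(x,r)=\mu(B(x,r))$. Assume that, for some integer $D\ge1$,
$$0<V(x,Kr)\le CK^DV(x,r)<\infty\qquad(x\in X,\ r>0,\ K\ge1).$$
Let $\Omega\subset X$ be measurable, and extend functions on $\Omega$ by zero. Let $L$ be a closed, densely defined operator of type $\omega<\pi/2$ on $L^2=L^2(\Omega)$. Fix $m>0$, the order of $L$, and put
$$R_r=(I+r^mL)^{-1},\qquad H_r=I-R_r,\qquad Q_r=R_rH_r=q(r^mL),\qquad q(z)=\frac z{(1+z)^2}.$$
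We use the following hypotheses.

- **(FC)** $L$ is injective and has a bounded $H^\infty$-calculus on $L^2$.
- **(OD)** For every $N$, $\|1_UR_r1_{U'}\|\le C_N(1+d(U,U')/r)^{-N}$ for all Borel sets $U,U'$ and all $r>0$.
- **(LC)** For every $\varepsilon>0$ there is $n_\varepsilon$ such that each $1_{B(x,r)}R_r$ is within $\varepsilon$, in norm, of an operator of rank at most $n_\varepsilon$.
- **(G)** For every $N$, $e^{-r^mL}$ has a kernel bounded by $C_NV(x,r)^{-1}(1+d(x,y)/r)^{-N}$ for all $r>0$.

Gaussian upper bounds imply (G), and (G) implies (OD) and (LC) by Lemma 7.1.

Call $b\in L^2$ an *$M$-bump at $B(x,r)$* if $\|b\|_2\le C$ and $\|1_{X\setminus B(x,Kr)}b\|_2\le CK^{-M}$ for all $K\ge1$. In a family of bumps, the constant is always uniform.

**Definition.** An *$L$-wavelet basis of order $M$* is a Riesz basis $(\psi_\lambda)_{\lambda\in\Lambda}$ of $L^2$, with dual basis $(\tilde\psi_\lambda)$, of the following form. There are $\delta\in(0,1)$, a partition $\Lambda=\bigsqcup_{j\in\mathbb Z}\Lambda_j$, and balls $B_\lambda=B(x_\lambda,r_j)$ for $\lambda\in\Lambda_j$, where $r_j=\delta^j$, such that:

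- **(W1)** each ball of radius $r_j$ contains $x_\lambda$ for at most $C$ indices $\lambda\in\Lambda_j$;
- **(W2)** $\psi_\lambda=Q_{r_j}^Mb_\lambda$ and $\tilde\psi_\lambda=(Q_{r_j}^*)^M\tilde b_\lambda$, where $b_\lambda,\tilde b_\lambda$ are $M$-bumps at $B_\lambda$.

Let $\mathbf f^p$ be the space of sequences with
$$\|c\|_{\mathbf f^p}=\Big\|\Big(\sum_\lambda|c_\lambda|^2\mu(B_\lambda)^{-1}1_{B_\lambda}\Big)^{1/2}\Big\|_{L^p(X)}<\infty .$$

For $0<p<2$, let $\varphi\not\equiv0$ be holomorphic on a sector $|\arg z|<\nu$, where $\omega<\nu<\pi$. Suppose
$$|\varphi(z)|\le C\min(|z|^\alpha,|z|^{-\beta}),\qquad \alpha>0,\quad m\beta>D/p.$$
Put $\mathcal A_tg(x)=V(x,t)^{-1/2}\|1_{B(x,t)}g\|_2$ and
$$Sf=\Big(\int_0^\infty\big(\mathcal A_t(\varphi(t^mL)f)\big)^2\frac{dt}t\Big)^{1/2}.$$
The Hardy space $H^p_L$ is the completion of $\{f\in L^2:Sf\in L^p(X)\}$ for $\|Sf\|_p$. The usual choice $\varphi(z)=ze^{-z}$ is allowed, as is the choice made in [DLSY] for $p=1$.

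### 1.3. Results

**Theorem A.** *If $L$ satisfies (FC), (OD) and (LC), then for every $M\in\mathbb N$ there is an $L$-wavelet basis of order $M$.*

**Theorem B.** *Let $L\ge0$ be self-adjoint and satisfy (OD) and (LC). Then $(\ker L)^\perp$ has an orthonormal basis $\psi_\lambda=\tilde\psi_\lambda$ satisfying (W1), and (W2) for all $M$ simultaneously. For $\lambda\in\Lambda_j$, the function $\psi_\lambda$ lies in the spectral subspace of $L$ for $(r_j^{-m},r_{j+2}^{-m}]$.*

**Theorem C.** *Assume (FC) and (OD). Let $0<p_0\le1$ and $N_0=\lceil2D/p_0\rceil+2D$. Take any $L$-wavelet basis of order $M>N_0(1+2/m)$.*

*(a) For $p_0\le p<2$, the map $f\mapsto(\langle f,\tilde\psi_\lambda\rangle)_\lambda$ extends to an isomorphism of $H^p_L$ onto $\mathbf f^p$.*

*(b) Under (G), it also extends to an isomorphism of $L^p(\Omega)$ onto $\mathbf f^p$ for $1<p<\infty$.*

*(c) Under (G), for $\lambda\in\Lambda_j$, integers $|l|<M-D/m$ and almost every $x$,*
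$$|(r_j^mL)^l\psi_\lambda(x)|+|(r_j^mL^*)^l\tilde\psi_\lambda(x)|\le CV(x,r_j)^{-1/2}(1+d(x,x_\lambda)/r_j)^{-M}.$$

These isomorphisms send the $\psi_\lambda$ to the unit vectors, which form an unconditional basis of $\mathbf f^p$. In the setting of [DLSY] we therefore obtain the following.

**Corollary D.** *Let $L$ on $L^2(\mathbb R^n)$ satisfy only (H1) and (H2), and let $0<p_0\le1$. There is one $L$-wavelet basis that is an unconditional basis of $L^p$ for all $1<p<\infty$ and of $H^p_L$ for all $p_0\le p\le1$. In each of these spaces,*
$$f=\sum_\lambda\langle f,\tilde\psi_\lambda\rangle\psi_\lambda,\qquad \|f\|\approx\Big\|\Big(\sum_\lambda|\langle f,\tilde\psi_\lambda\rangle|^2\,|B_\lambda|^{-1}1_{B_\lambda}\Big)^{1/2}\Big\|_p .$$
*If $L$ is self-adjoint, one orthonormal band-limited basis works for all $0<p<\infty$.*

Corollary D covers $-\Delta+W$ for every $0\le W\in L^1_{\rm loc}$. It also covers $f\mapsto-u\Delta(f/u)$ with $u,1/u\in L^\infty$, whose heat kernel need not be continuous. Theorem B gives band-limited orthonormal bases in the settings where [NPW, GP, GKKP] give frames; see Corollary 7.2 for the sphere.

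Theorems A and C(a) also apply to $-\operatorname{div}A\nabla$ on $\mathbb R^n$ with complex, bounded, elliptic coefficients, for which (G) can fail. Here (FC) and (OD) are standard [HM]. Condition (LC) follows from $\|r\nabla R_r\|\le C$ and Poincaré's inequality on cubes of side $\varepsilon r$.

Hypothesis (LC) cannot be omitted. The operator $L=I$ on $L^2(\mathbb R^n)$ satisfies (FC) and (OD). A wavelet basis of order $M>n$ would have only finitely many nonempty levels, since $\|Q_{r_j}\|\to0$ as $|j|\to\infty$. Then $\sum\|1_B\psi_\lambda\|_2^2<\infty$ for a ball $B$, so multiplication by $1_B$ would be compact, which is false.

Our bases are less explicit than the frames of [DLSY], and $\delta$ must be small. For non-self-adjoint $L$, the basis constructed depends on $M$.

### 1.4. Method

At each scale we remove a thin set on which low-frequency functions are small, so that the rest of $X$ splits into separated clusters. On these clusters we build an almost idempotent operator with finite-rank blocks. Functions of $L$ correct it to a true projection with exact frequency properties. The difference of two consecutive projections remains close to a block-diagonal operator, and this yields a localized basis.

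Several tools are borrowed. The correction of almost idempotents and the similarity of close projections are classical [Ka]. Comparison with block-diagonal projections is familiar from Wannier bases [LT]. Commutator norms are used as in [GK]. Section 6 adapts the maximal function methods of Peetre and Frazier–Jawerth [FJ], and the change of aperture argument of [CMS].

## 2. Local operators

We assume (OD) throughout Sections 2–6. For all $r,s>0$, with $J_{s,r}=R_s+(r/s)^mH_s$, we have
$$H_sR_r=(s/r)^mR_sH_r,\qquad R_s=J_{s,r}R_r,\qquad H_s=(s/r)^mJ_{s,r}H_r. \tag{2.1}$$

An *$r$-net* is a maximal $r$-separated set $(x_i)$. It is countable, and the balls $B(x_i,r)$ cover $X$. A ball of radius $Kr$, $K\ge1$, contains at most $CK^D$ net points. Hence
$$\sum_i(1+d(x,x_i)/r)^{-s}\le C_s\qquad(s>D). \tag{2.2}$$
By (W1), the same holds for $(x_\lambda)_{\lambda\in\Lambda_j}$ with $r=r_j$.

For a bounded real 1-Lipschitz function $\rho$, let $\operatorname{ad}_\rho T=\rho T-T\rho$. Define
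$$\|T\|_{r,N}=\sum_{k=0}^N\frac1{k!\,r^k}\sup_\rho\|\operatorname{ad}_\rho^kT\| .$$
This norm is complete, invariant under adjoints, and submultiplicative by Leibniz's rule. Also
$$\|T\|_{r,N}\le\max(1,s/r)^N\|T\|_{s,N}. \tag{2.3}$$
A family of operators, each attached to a scale $r$, is *local* if for every $N$ the norms $\|T\|_{r,N}$ are bounded over the family. We call $T$ *block diagonal* for disjoint sets $U_i$ if $T=\sum_i1_{U_i}T1_{U_i}$.

**Lemma 2.1.**

*(a) $\|1_UT1_{U'}\|\le C_N\|T\|_{r,N}(1+d(U,U')/r)^{-N}$. Thus operators with bounded $\|\cdot\|_{r,N}$ norms preserve $N$-bumps at balls of radius $r$.*

*(b) The family $R_r$ is local. So is any bounded family of block-diagonal operators whose blocks have diameter at most $Cr$.*

*(c) For $K\ge1$, $\ \|T\|\le CK^D\sup_x\|1_{B(x,r)}T\|+CK^{-1}\|T\|_{r,D+1}$.*

*(d) If $T$ is invertible, then $\|T^{-1}\|_{r,N}$ is bounded in terms of $N$, $\|T^{-1}\|$ and $\|T\|_{r,N}$.*

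*(e) If $T=T^*$ and $\phi$ is smooth, then $\|\phi(T)\|_{r,N}$ is bounded in terms of $\phi$, $N$ and $\|T\|_{r,N}$.*

*Proof.* (a) For $\rho=\min(d(\cdot,U'),d(U,U'))$ we have
$$1_U(\operatorname{ad}_\rho^NT)1_{U'}=d(U,U')^N1_UT1_{U'}.$$
To estimate $Tb$ outside $B(x,Kr)$, split $b$ into its parts inside and outside $B(x,Kr/2)$.

(b) Partition $X$ into sets $X_i\subset B(x_i,r)$ along an $r$-net. Subtracting the constant $\rho(x_i)$ from $\rho$ gives
$$\|1_{X_i}(\operatorname{ad}_\rho^kT)1_{X_l}\|\le(d(x_i,x_l)+2r)^k\|1_{X_i}T1_{X_l}\|.$$
For $T=R_r$, apply (OD), (2.2) and Schur's test. For a block-diagonal operator, subtract a constant from $\rho$ on each block.

(c) Apply Schur's test to the matrix $\|1_{X_i}T1_{X_l}\|$, using (a) when $d(x_i,x_l)>Kr$.

(d) Apply $\operatorname{ad}_\rho^k$ to $TT^{-1}=I$ and use induction on $k$.

(e) Iterating $\operatorname{ad}_\rho e^{itT}=i\int_0^te^{isT}(\operatorname{ad}_\rho T)e^{i(t-s)T}ds$ gives $\|e^{itT}\|_{r,N}\le C(1+|t|)^N$. We may assume that $\phi$ has compact support, and then use Fourier inversion. ∎

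**Lemma 2.2.** *If $\|A-A^2\|\le1/8$, there is an idempotent*
$$A^\natural=A+(A-A^2)A',$$
*where $A'$ commutes with $A$, $\|A'\|\le C(1+\|A\|)$, and $\|A'\|_{r,N}$ is bounded in terms of $N$ and $\|A\|_{r,N}$. The operation $A\mapsto A^\natural$ preserves self-adjointness and block-diagonal form, and does not increase the ranks of the blocks.*

*Proof.* Let $g(z)=((1-4z)^{-1/2}-1)/z$, which is holomorphic for $|z|<1/4$. Put $A'=(A-\frac12)g(A-A^2)$. Then
$$A^\natural-\tfrac12=(A-\tfrac12)\big(I-4(A-A^2)\big)^{-1/2}.$$
Its square is $\frac14$, so $A^\natural$ is idempotent. The bounds follow from Cauchy's formula on $|z|=1/5$ and Lemma 2.1(d). The last assertions hold because $A^\natural$ is $A$ times a norm limit of real polynomials in $A$. ∎

## 3. Block-diagonal almost projections

In Sections 3–5 we also assume (LC). In Sections 3 and 4, the notation $O(\cdot)$ refers to the operator norm, with a constant **independent of $\varepsilon$ and of the scale**.

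**Proposition 3.1.** *For every $\varepsilon\in(0,1)$ there are $n_0\in\mathbb N$, $\eta\in(0,1)$ and operators $T_r$, $r>0$, with the following properties.*

*(i) For some $r$-net $(x_i)$, $T_r$ is block diagonal for sets $U_i\subset B(x_i,2r)$ with $d(U_i,U_l)\ge\eta r$ for $i\ne l$. Each block has rank at most $n_0$.*

*(ii) $T_r=O(1)$, and each of $T_r-T_r^2$, $(I-T_r)R_r$ and $R_r(I-T_r)$ is $O(\varepsilon)$.*

*(iii) $\sup_r\big(\|H_{\kappa r}T_r\|+\|T_rH_{\kappa r}\|\big)\to0$ as $\kappa\to0$.*

*If $L$ is self-adjoint, $T_r$ can be taken self-adjoint.*

We call the $U_i$ the *clusters* at scale $r$. Some may be empty.

*Proof.* All numerical parameters below are independent of $r$. First observe that, for fixed $K$, both $1_{B(x,Kr)}R_r$ and $R_r1_{B(x,Kr)}$ have the approximation property in (LC). For the first, cover the ball by balls of radius $r$. For the second, use (OD) to insert the indicator of a larger ball on the left.

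**Step 1: the clusters.** Fix an $r$-net and $\varepsilon_1\in(0,1)$. Approximate $1_{B(x_i,2r)}R_r$ and $R_r1_{B(x_i,2r)}$ within $\varepsilon_1$ by operators $K_1,K_2$ of rank at most $n_1$. Their squared Hilbert–Schmidt norms are at most $Cn_1$.

Divide $\{r\le d(\cdot,x_i)<2r\}$ into $\ell$ annuli of width $r/\ell$. The sum of $\|1_AK_1\|_{HS}^2+\|K_21_A\|_{HS}^2$ over these annuli $A$ is at most $Cn_1$. If $\ell\ge Cn_1\varepsilon_1^{-2}$, one annulus $Z_i=\{t_i\le d(\cdot,x_i)<t_i+r/\ell\}$ therefore satisfies
$$\|1_{Z_i}R_r\|+\|R_r1_{Z_i}\|\le4\varepsilon_1 .$$
Let $Z=\bigcup Z_i$. A ball of radius $r$ meets boundedly many $Z_i$. Apply Lemma 2.1(c) to $1_ZR_r$ and $1_ZR_r^*$, choosing first $K$ large and then $\varepsilon_1$ small. This gives
$$\|1_ZR_r\|+\|R_r1_Z\|\le\varepsilon. \tag{3.1}$$

Enumerate the net by positive integers, and put
$$Y_i=B(x_i,t_i)\setminus\Big(Z\cup\bigcup_{l<i}B(x_l,t_l)\Big).$$
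These sets partition $X\setminus Z$. If $l<i$, then $d(\cdot,x_l)<t_l$ on $Y_l$, whereas $d(\cdot,x_l)\ge t_l+r/\ell$ on $Y_i$. Hence $d(Y_i,Y_l)\ge r/\ell$. Put $\eta=1/(5\ell)$ and $U_i=\{d(\cdot,Y_i)<2\eta r\}$. These sets have the geometry required in (i).

**Step 2: two block-diagonal operators.** Let
$$\chi_i=\Big(1-\frac{d(\cdot,Y_i)}{\eta r}\Big)_+,\qquad \chi_i'=\min\Big\{1,\Big(2-\frac{d(\cdot,Y_i)}{\eta r}\Big)_+\Big\},$$
with $\chi_i=\chi_i'=0$ if $Y_i$ is empty. Both functions vanish off $U_i$. With $\chi=\sum\chi_i$ and $\chi'=\sum\chi_i'$, we have $\chi=1$ off $Z$ and $\chi'\chi_i=\chi_i$. For small $\kappa_1,\kappa_2$, define
$$G=\sum_i\chi_iR_{\kappa_1r}\chi_i,\qquad G'=\sum_i\chi_i'R_{\kappa_2r}\chi_i' .$$

For independent random signs $\xi_i$, put $\chi_\xi=\sum\xi_i\chi_i$. Then $G=\mathbb E(\chi_\xi R_{\kappa_1r}\chi_\xi)$ weakly, and $\chi_\xi^2=\chi^2$. The function $\chi_\xi$ is $2/(\eta r)$-Lipschitz, so $\|[\chi_\xi,R_s]\|\le Cs/(\eta r)$ for all $s$. It follows that $G=O(1)$ and
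$$\|G-\chi^2R_{\kappa_1r}\|+\|G-R_{\kappa_1r}\chi^2\|\le C\kappa_1/\eta. \tag{3.2}$$
Commuting $H_{\kappa r}$ past $\chi_\xi$ and using (2.1), we also get
$$\|H_{\kappa r}G\|+\|GH_{\kappa r}\|\le C\kappa/\eta+C(\kappa/\kappa_1)^m. \tag{3.3}$$
The same statements hold for $G',\chi',\kappa_2$. By (2.1), (3.1) and (3.2), we can fix $\kappa_1$ so small that
$$(I-G)R_r=O(\varepsilon),\qquad R_r(I-G)=O(\varepsilon). \tag{3.4}$$

**Step 3: finite rank.** Let $\Pi=1_{(\varepsilon^2,\infty)}(GG^*)$, a block-diagonal orthogonal projection. By the opening observation, each block of $G$ is within $\varepsilon$ of an operator of rank at most some $n_0$. So the blocks of $\Pi$ have rank at most $n_0$. Moreover $\|(I-\Pi)G\|\le\varepsilon$, and $\Pi=GW$ with $\|W\|\le1/\varepsilon$. Thus (3.3) and (3.4) give
$$(I-\Pi)R_r=O(\varepsilon),\qquad \sup_r\|H_{\kappa r}\Pi\|\to0\quad(\kappa\to0). \tag{3.5}$$
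If $L$ is self-adjoint, take $T_r=\Pi$. The remaining estimates follow by taking adjoints.

**Step 4: the general case.** We have $\chi'^2\Pi=\Pi$. By (3.5), and (3.2) for $G'$, we can fix $\kappa_2$ so small that $G'\Pi=\Pi+O(\varepsilon)$. Define
$$T^0=I-(I-G)(I-\Pi G')=\Pi G'+G(I-\Pi G'),\qquad T_r=\Pi T^0 .$$
Then $T_r=O(1)$ and (i) holds.

The second formula for $T^0$ gives $T_r=T^0+O(\varepsilon)$. The first formula then gives $R_r(I-T_r)=O(\varepsilon)$ and $(I-T_r)\Pi=O(\varepsilon)$. Hence
$$(I-T_r)T_r=(I-T_r)\Pi T^0=O(\varepsilon),$$
and (3.5) gives $(I-T_r)R_r=O(\varepsilon)$.

Finally, each term of $T_r=\Pi G'+\Pi G-\Pi G\Pi G'$ begins with $\Pi$ and ends with $G$ or $G'$. So (3.3) and (3.5) imply (iii). ∎

## 4. From blocks to bases

### 4.1. Exact projections

We treat two cases together.

- For Theorem A, fix an integer $a$ with $ma/2\ge M(m+1)+1$, and put $\Phi_r=R_r^a$. Note that $a>2M$, so $a\ge3$.
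- For Theorem B, put $a=1$ and $\Phi_r=\phi(r^mL)$. Here $\phi$ is real and smooth, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$. Thus $\Phi_r$ is a smooth function of $R_r$.

In both cases $\Phi_r$ is local. Also, $\Phi_r$ is $R_r$ times a uniformly bounded function of $L$, and $I-\Phi_r$ is $H_r$ times such an operator. The constants in $O(\cdot)$ may now depend on $a$ and $\phi$.

By Proposition 3.1(iii), choose $\kappa=\kappa(\varepsilon)\le1$ with $\Phi_{\kappa r}T_r\Phi_{\kappa r}=T_r+O(\varepsilon)$. Define the local family
$$A_r=I-(I-\Phi_r)^a\,(I-\Phi_{\kappa r}T_r\Phi_{\kappa r})\,(I-\Phi_r)^a. \tag{4.1}$$
Proposition 3.1(ii) gives $A_r=T_r+O(\varepsilon)$, and hence $A_r-A_r^2=O(\varepsilon)$. For small $\varepsilon$, Lemma 2.2 yields a local family of idempotents
$$P_r=A_r^\natural=T_r+O(\varepsilon).$$
In the case of Theorem B they are orthogonal projections.

Given $\delta$, we abbreviate $P_{r_j},T_{r_j},R_{r_j},\dots$ to $P_j,T_j,R_j,\dots$, and put $\Delta_j=P_{j+1}-P_j$.

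### 4.2. A basis at each level

**Lemma 4.1.** *The following holds if $\varepsilon$ is small enough, independently of $\delta$ and $N$. Let $4\delta<\eta$. Let $F_j$ be idempotents with*
$$\|F_j-\Delta_j\|\le\varepsilon,\qquad \sup_j\|F_j\|_{r_j,N}<\infty.$$
*Then there are balls satisfying (W1) and, for each $j$, biorthogonal systems $\psi_\lambda\in\operatorname{ran}F_j$ and $\tilde\psi_\lambda\in\operatorname{ran}F_j^*$, $\lambda\in\Lambda_j$, consisting of $N$-bumps at $B_\lambda$. The $\psi_\lambda$ form a Riesz basis of $\operatorname{ran}F_j$, with bounds uniform in $j$.*

*The construction does not depend on $N$. If the $F_j$ and $T_r$ are self-adjoint, we can take $\psi_\lambda=\tilde\psi_\lambda$.*

*Proof.* Let $U_i\subset B(x_i,2r_j)$ be the clusters at scale $r_j$. A nonempty cluster at scale $r_{j+1}$ has diameter less than $\eta r_j$, so it meets at most one $U_i$. Assign it to that $i$. If it meets none, assign it to any $i$ such that it meets $B(x_i,r_j)$.

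Let $\widehat U_i$ be the union of $U_i$ and the clusters assigned to $i$. These sets are disjoint, and $\widehat U_i\subset B(x_i,3r_j)$. The operator $T_{j+1}-T_j$ is block diagonal for them, with blocks of rank at most $Cn_0\delta^{-D}$.

We have $T_{j+1}-T_j=F_j+O(\varepsilon)$ and $F_j=O(1)$. So $\Pi_j=(T_{j+1}-T_j)^\natural$ is defined. It is a block-diagonal idempotent with the same rank bound, and $\Pi_j=F_j+O(\varepsilon)$. Put
$$\mathcal U_j=F_j\Pi_j+(I-F_j)(I-\Pi_j)=I+(F_j-\Pi_j)(2\Pi_j-I).$$
For small $\varepsilon$ we have $\|\mathcal U_j-I\|\le1/2$. Also $\mathcal U_j\Pi_j=F_j\mathcal U_j$. By Lemma 2.1(b) and (d), the operators $\Pi_j,\mathcal U_j,\mathcal U_j^{-1}$ have uniformly bounded $\|\cdot\|_{r_j,N}$ norms.

Choose an orthonormal basis of the range of each block of $\Pi_j$. Call the union $(e_\lambda)_{\lambda\in\Lambda_j}$, and put $x_\lambda=x_i$ when $e_\lambda$ comes from block $i$. Then (W1) holds. Define
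$$\psi_\lambda=\mathcal U_je_\lambda,\qquad\tilde\psi_\lambda=(\Pi_j\mathcal U_j^{-1})^*e_\lambda .$$
These are $N$-bumps by Lemma 2.1(a). The other assertions follow from $F_j=\mathcal U_j\Pi_j\mathcal U_j^{-1}$.

In the self-adjoint case, $\mathcal U_j^*\mathcal U_j$ commutes with $\Pi_j$ and has spectrum in $[1/4,9/4]$. Replace $\mathcal U_j$ by the unitary $\mathcal U_j(\mathcal U_j^*\mathcal U_j)^{-1/2}$, and use Lemma 2.1(e). ∎

From now on $\varepsilon$ is fixed as in this lemma. This fixes $\eta$, $\kappa$ and the whole family $(P_r)_{r>0}$. Only $\delta<\eta/4$ remains to be chosen.

### 4.3. Proof of Theorem B

By (4.1), $A_r$ is the identity on the spectral subspace for $[0,r^{-m}]$. It vanishes on the spectral subspace for $(2(\kappa r)^{-m},\infty)$. By Lemma 2.2, the same is true of $P_r$. If $\delta^{-m}\ge2\kappa^{-m}$, it follows that
$$1_{[0,r_j^{-m}]}(L)\le P_j\le1_{[0,r_{j+1}^{-m}]}(L)\le P_{j+1}. \tag{4.2}$$
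Thus the $\Delta_j$ are mutually orthogonal projections with sum $1_{(0,\infty)}(L)$. The range of $\Delta_j$ lies in the spectral subspace for $(r_j^{-m},r_{j+2}^{-m}]$.

Apply Lemma 4.1 with $F_j=\Delta_j$. We obtain an orthonormal basis of $(\ker L)^\perp$ consisting of bumps of every order. Given $M$, choose $g\in C_c^\infty(0,\infty)$ equal to $q^{-M}$ on $[1,\delta^{-2m}]$. Then
$$\psi_\lambda=Q_j^M\,g(r_j^mL)\psi_\lambda\qquad(\lambda\in\Lambda_j).$$
The operator $g(r_j^mL)$ is a smooth function of $R_j$, so it is local. This proves (W2). ∎

## 5. Proof of Theorem A

Now the $P_j$ are only approximately nested, and we must correct this. In this section, constants $C$ are independent of $\delta$ unless stated otherwise.

We use the following standard consequences of (FC) [Mc]. We have $H_r\to0$ strongly as $r\to0$, and $R_r\to0$ strongly as $r\to\infty$. Moreover,
$$f=c\int_0^\infty Q_t^2f\,\frac{dt}t,\qquad\int_0^\infty\big(\|Q_tf\|_2^2+\|Q_t^*f\|_2^2\big)\frac{dt}t\le C\|f\|_2^2. \tag{5.1}$$

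**Step 1: almost orthogonality.** Say that a family $Y_r$ is *divisible* by $Z_r$ if $Y_r=Z_rW_r=W_r'Z_r$ with $W_r,W_r'$ local.

By (4.1) and (2.1), $A_r$ is divisible by $R_r^a$, and $I-A_r$ is divisible by $H_r^a$. By Lemma 2.2, $P_r$ is divisible by $A_r$, and $I-P_r$ by $I-A_r$. Thus
$$P_r\text{ is divisible by }R_r^a,\qquad I-P_r\text{ is divisible by }H_r^a. \tag{5.2}$$
By (2.1) and (2.3), for $s\le r$,
$$\|(I-P_s)P_r\|_{r,M}+\|P_r(I-P_s)\|_{r,M}\le C(s/r)^{ma}.$$

Put $\gamma=\delta^{ma/2}$. Then $P_jP_k$ equals $P_{\min(j,k)}$ up to an error of size $C\gamma^{2|j-k|}$, measured at the larger of the two scales. There is no error when $j=k$. On expanding products of the $\Delta_j$, the main terms cancel, and we get
$$\|\Delta_j-\Delta_j^2\|\le C\gamma^2,\qquad \|\Delta_j\Delta_k\|_{\max(r_j,r_k),M}\le C\gamma^{2\max(1,|j-k|-1)}\quad(j\ne k).$$

For small $\delta$, put $E_j=\Delta_j^\natural$. By Lemma 2.2, $E_j$ is $\Delta_j$ times a commuting operator whose $\|\cdot\|_{r_j,M}$ norm is at most $C$. Hence
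$$\|E_j-\Delta_j\|\le C\gamma^2,\qquad\|E_jE_k\|_{\max(r_j,r_k),M}\le C\gamma^{|j-k|}\quad(j\ne k). \tag{5.3}$$

**Step 2: the ranges of the $E_j$ span a dense subspace.** By (5.2) and (2.1), for all $r,s>0$,
$$\|H_sP_r\|+\|P_rH_s\|\le C(s/r)^m,\qquad\|R_s(I-P_r)\|+\|(I-P_r)R_s\|\le C(r/s)^m .$$
With $w(u)=\min(u,1/u)^{m/3}$, this gives
$$\|Q_s\Delta_j\|+\|\Delta_jQ_s\|\le C\delta^{-m}w(s/r_j)^3.$$
The same bound holds for $\Delta_j-E_j$, which is $\Delta_j$ times a bounded commuting operator. Also $\|\Delta_j-E_j\|\le C\delta^{3m}$, since $a\ge3$. The geometric mean of these three bounds gives
$$\|Q_s(\Delta_j-E_j)Q_t\|\le C\delta^{m/3}w(s/r_j)w(t/r_j).$$

Both $\int_0^\infty w(t/r_j)\,dt/t$ and $\sum_jw(t/r_j)$ are at most $C$. Insert (5.1) on both sides of $\Delta_j-E_j$ and apply the Cauchy–Schwarz inequality. We obtain
$$\sum_j|\langle(\Delta_j-E_j)f,f\rangle|\le C\delta^{m/3}\|f\|_2^2 .$$
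By (5.2), the telescoping series $\sum_j\Delta_j$ converges strongly to $I$. If $f$ is orthogonal to every $\operatorname{ran}E_j$, we therefore get $\|f\|_2^2\le C\delta^{m/3}\|f\|_2^2$. For small $\delta$ this forces $f=0$.

**Step 3: factorization.** By (5.2) and (2.1), $\Delta_j$ is divisible by both $R_j^a$ and $H_j^a$, with bounds that may depend on $\delta$. Choose polynomials $u,v$ with $u(x)x^a+v(x)(1-x)^a=1$. If $\Delta_j=R_j^aY=H_j^aY'$, then
$$\Delta_j=Q_j^a\big(u(R_j)Y'+v(R_j)Y\big).$$
The same argument works on the right. Since $a\ge M$,
$$E_j=Q_j^MW_j'=W_j''Q_j^M,\qquad\sup_j\big(\|W_j'\|_{r_j,M}+\|W_j''\|_{r_j,M}\big)<\infty. \tag{5.4}$$
This supremum may depend on $\delta$. We only need it to be finite.

**Step 4: exact disjointness.** By (2.1), $Q_k=\Theta_{kj}Q_j$, where
$$\Theta_{kj}=(r_k/r_j)^mJ_{r_k,r_j}^2,\qquad\|\Theta_{kj}\|_{r_k,M}\le C\delta^{-m|j-k|}.$$
In the Banach space of operator sequences with norm $\sup_j\|W_j\|_{r_j,M}$, consider the equation
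$$W_j+\sum_{k\ne j}E_jE_kW_k\Theta_{kj}^M=W_j''. \tag{5.5}$$
Estimate each summand at scale $\max(r_j,r_k)$, and return to scale $r_j$ by (2.3). By (5.3) and the choice of $a$,
$$\|E_jE_kW_k\Theta_{kj}^M\|_{r_j,M}\le C\big(\gamma\delta^{-M(m+1)}\big)^{|j-k|}\|W_k\|_{r_k,M}\le C\delta^{|j-k|}\|W_k\|_{r_k,M}.$$
For small $\delta$, a Neumann series therefore solves (5.5).

Put $F_j=W_jQ_j^M$. Then $\sup_j\|F_j\|_{r_j,M}<\infty$ and
$$F_j+\sum_{k\ne j}E_jE_kF_k=E_j. \tag{5.6}$$
The map $(Y_j)\mapsto(\sum_{k\ne j}E_jE_kY_k)$ has norm at most $C\delta\le1/2$ on sequences bounded in operator norm. Hence $\|F_j-E_j\|\le C\delta$. For small $\delta$, we get $\|F_j-\Delta_j\|\le\varepsilon$.

Fix $l$. The equation
$$Y_j+\sum_{k\ne j}E_jE_kY_k=E_jE_l\qquad(j\in\mathbb Z)$$
has a unique bounded solution. By (5.6), one solution is $Y_j=F_jE_l$. Another is given by $Y_l=E_l$ and $Y_j=0$ for $j\ne l$. Thus $F_lE_l=E_l$, and $F_jE_l=0$ for $j\ne l$. Equation (5.6) also gives $F_l=E_lF_l$. Consequently
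$$F_l^2=F_l,\qquad F_jF_l=0\ \ (j\ne l),\qquad\operatorname{ran}F_l=\operatorname{ran}E_l. \tag{5.7}$$

**Step 5: the basis.** Fix $\delta$ satisfying all the smallness conditions above. Constants may now depend on it. Apply Lemma 4.1 with $N=M$. By (5.7), the resulting systems are also biorthogonal across levels. For $\lambda\in\Lambda_j$,
$$\psi_\lambda=E_j\psi_\lambda=Q_j^M(W_j'\psi_\lambda),\qquad\tilde\psi_\lambda=F_j^*\tilde\psi_\lambda=(Q_j^*)^M(W_j^*\tilde\psi_\lambda).$$
By Lemma 2.1(a), this is (W2).

By (2.1), $\|Q_jf\|_2\le C\|Q_tf\|_2$ for $r_j/2\le t\le r_j$, and likewise for the adjoints. Since $F_j=W_jQ_j^M=Q_j^MW_j'F_j$, (5.1) gives
$$\sum_j\big(\|F_jf\|_2^2+\|F_j^*f\|_2^2\big)\le C\|f\|_2^2.$$
Let $f=\sum f_j$ be a finite sum with $f_j\in\operatorname{ran}F_j$. Then $f_j=F_jf$ and $\|f\|_2^2=\sum\langle f_j,F_j^*f\rangle$. Hence $\|f\|_2^2\approx\sum\|f_j\|_2^2$. Together with Lemma 4.1 and Step 2, this shows that $(\psi_\lambda)$ is a Riesz basis of $L^2$. ∎

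## 6. Hardy spaces: proof of Theorem C(a)

Write $N=N_0$. Choose $\sigma\in(p/2,p)$ so that $\theta=D/\sigma<m\beta$. Decreasing $\alpha$ and $\beta$ if necessary, we may also assume $\alpha\le\beta\le2D/(mp_0)$. Then
$$D/2<\theta<m\beta,\qquad M>N>\theta+2D,\qquad M-\beta>N/m .$$

### 6.1. Operator estimates

Fix $\vartheta\in(\omega,\min(\nu,\pi/2))$. For $z\ne0$ with $|\arg z|\ge\vartheta$, put $s=|z|^{-1/m}$ and $\zeta=z/|z|$. Then
$$z(z-L)^{-1}=\zeta R_s(\zeta R_s-H_s)^{-1}.$$
The last inverse is uniformly bounded by sectoriality. By Lemma 2.1(d) and (2.3), for every $k$,
$$\|z(z-L)^{-1}\|_{r,k}\le C_k\max(1,|r^mz|^{-k/m}). \tag{6.1}$$
Suppose $g$ is holomorphic on the sector and $|g(z)|\le c\min(|r^mz|,|r^mz|^{-1})^{M-\beta}$. Cauchy's formula and (6.1) then give $\|g(L)\|_{r,N}\le Cc$.

Let $\tilde\varphi(z)$ be the multiple of $\overline{\varphi(\bar z)}\,q(z)^M$ for which $\int_0^\infty\tilde\varphi(t^m)\varphi(t^m)\,dt/t=1$. The preceding observation gives
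$$\|\varphi(t^mL)Q_r^M\|_{r,N}\le C\min\big((t/r)^{m\alpha},(r/t)^{m\beta}\big), \tag{6.2}$$
$$\|Q_r^M\tilde\varphi(t^mL)\|_{t,N}\le C\min(t/r,r/t)^{m\beta}. \tag{6.3}$$
For (6.3), use $|q(r^mz)|^M\le C|r^mz|^{\pm\beta}$ and work at scale $t$.

### 6.2. Maximal estimates

Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator, and put $\mathcal M_\sigma h=(\mathcal M|h|^\sigma)^{1/\sigma}$. Since $\sigma<\min(p,2)$, the Fefferman–Stein inequality [GLY] says that $\mathcal M_\sigma$ is bounded on $L^p(\ell^2)$. By approximation with step functions, it is also bounded on $L^p(L^2(dt/t))$.

Doubling gives
$$\inf_{B(y,r/2)}|h|\le C(1+d(x,y)/r)^\theta\mathcal M_\sigma h(x). \tag{6.4}$$
Define
$$g_r^*(x)=\sup_y(1+d(x,y)/r)^{-\theta}\mathcal A_rg(y).$$
Note that $g_r^*(y)\le(1+d(x,y)/r)^\theta g_r^*(x)$.

**Lemma 6.1.** *For $g\in L^2$ and $r,u>0$:*

*(a) $g_r^*\le C\mathcal M_\sigma(\mathcal A_rg)$.*

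*(b) $(Tg)_r^*\le C\|T\|_{r,N}\,g_r^*$.*

*(c) $|\langle g,b\rangle|\le CV(y,r)^{1/2}g_r^*(y)$ if $b$ is an $N$-bump at $B(y,r)$.*

*(d) $\mathcal A_ug\le C\max(u/r,r/u)^\theta g_r^*$.*

*Proof.* (a) We have $\mathcal A_{r/2}g(y)\le C\inf_{B(y,r/2)}\mathcal A_rg$. Apply (6.4), and cover a ball of radius $r$ by boundedly many balls of radius $r/2$.

(b), (c) Decompose $g$ along an $r$-net. Its pieces satisfy
$$\|1_{X_i}g\|_2\le CV(y,r)^{1/2}(1+d(y,x_i)/r)^{D/2+\theta}g_r^*(y).$$
By Lemma 2.1(a) and (2.2), $\mathcal A_r(Tg)(y)\le C\|T\|_{r,N}\,g_r^*(y)$, which implies (b). Using the decay of $b$ instead gives (c).

(d) For $u\le r$, use doubling and $\theta>D/2$. For $u>r$, cover $B(x,u)$ by the net balls $B(x_i,r)$ that meet it. Their total measure is at most $CV(x,u)$, and $\mathcal A_rg(x_i)\le C(u/r)^\theta g_r^*(x)$. ∎

**Lemma 6.2.** *Let $g_\tau$ be a measurable family on a $\sigma$-finite measure space, and let $0<u(\tau)\le v(\tau)$ be measurable. Put $\Sigma_u=(\int(\mathcal A_{u(\tau)}g_\tau)^2d\tau)^{1/2}$, and define $\Sigma_v$ likewise. For $0<p<2$, we have $\|\Sigma_u\|_p\le C\|\Sigma_v\|_p$, with $C$ independent of $u$ and $v$.*

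*Proof.* Let $O=\{\Sigma_v>s\}$ and $O^*=\{\mathcal M1_O>1/2\}$, so that $\mu(O^*)\le C\mu(O)$. If $B(y,u)\not\subset O^*$, then $\mu(B(y,v)\setminus O)\ge V(y,v)/2$. Hence, for every $y$,
$$\int_{B(y,u)\setminus O^*}\frac{d\mu(x)}{V(x,u)}\le C\int_{B(y,v)\setminus O}\frac{d\mu(x)}{V(x,v)}.$$
By Fubini's theorem, $\int_{X\setminus O^*}\Sigma_u^2\le C\int_{X\setminus O}\Sigma_v^2$. Therefore
$$\mu\{\Sigma_u>s\}\le C\mu\{\Sigma_v>s\}+Cs^{-2}\int_{\{\Sigma_v\le s\}}\Sigma_v^2 .$$
Integrate against $s^{p-1}ds$. ∎

For a sequence $c$, put $h_j=(\sum_{\lambda\in\Lambda_j}|c_\lambda|^2\mu(B_\lambda)^{-1}1_{B_\lambda})^{1/2}$. Then $\|c\|_{\mathbf f^p}=\|(\sum_j h_j^2)^{1/2}\|_p$.

### 6.3. Analysis

Let $f\in L^2$ and $c_\lambda=\langle f,\tilde\psi_\lambda\rangle=\langle Q_j^Mf,\tilde b_\lambda\rangle$. By (W1) and Lemma 6.1(c) and (a),
$$h_j\le C\mathcal M_\sigma\big(\mathcal A_{r_j}(Q_j^Mf)\big).$$
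Put $f_t=\varphi(t^mL)f$. The reproducing formula $f=\int_0^\infty\tilde\varphi(t^mL)f_t\,dt/t$ holds in $L^2$ [Mc]. By (6.3) and Lemma 6.1(d), (b) and (a),
$$\mathcal A_{r_j}(Q_j^Mf)\le C\int_0^\infty\min(t/r_j,r_j/t)^{m\beta-\theta}\,\mathcal M_\sigma(\mathcal A_tf_t)\frac{dt}t .$$
Since $m\beta>\theta$, Schur's test gives
$$\sum_j\big(\mathcal A_{r_j}(Q_j^Mf)\big)^2\le C\int_0^\infty\big(\mathcal M_\sigma(\mathcal A_tf_t)\big)^2\frac{dt}t .$$
Two applications of the Fefferman–Stein inequality yield $\|c\|_{\mathbf f^p}\le C\|Sf\|_p$.

### 6.4. Synthesis

Let $c$ be finitely supported. Write
$$f=\sum_\lambda c_\lambda\psi_\lambda=\sum_jQ_j^Mg_j,\qquad g_j=\sum_{\lambda\in\Lambda_j}c_\lambda b_\lambda.$$
The bump condition and (6.4) give
$$\mathcal A_{r_j}b_\lambda(x)\le C\mu(B_\lambda)^{-1/2}(1+d(x,x_\lambda)/r_j)^{D/2-N},$$
$$|c_\lambda|\mu(B_\lambda)^{-1/2}\le C(1+d(x,x_\lambda)/r_j)^\theta\mathcal M_\sigma h_j(x).$$
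By (2.2), $\mathcal A_{r_j}g_j\le C\mathcal M_\sigma h_j$. Put $\Gamma=(\sum_j((g_j)^*_{r_j})^2)^{1/2}$. Lemma 6.1(a) and the Fefferman–Stein inequality give $\|\Gamma\|_p\le C\|c\|_{\mathbf f^p}$.

By Minkowski's inequality, $Sf\le\sum_{l\in\mathbb Z}S_l$, where
$$S_l^2=\sum_j\int_{r_{j+l+1}}^{r_{j+l}}\big(\mathcal A_t(\varphi(t^mL)Q_j^Mg_j)\big)^2\frac{dt}t .$$
If $l<0$, then $t\ge r_j$. In this case (6.2) and Lemma 6.1(d) and (b) give $S_l\le C\delta^{|l|(m\beta-\theta)}\Gamma$.

If $l\ge0$, then $t\le r_j$, and Lemma 6.2 lets us replace $\mathcal A_t$ by $\mathcal A_{r_j}$ when estimating $\|S_l\|_p$. Then (6.2) and Lemma 6.1(b) give $\|S_l\|_p\le C\delta^{lm\alpha}\|\Gamma\|_p$.

Summing the powers $\|S_l\|_p^{\min(1,p)}$ yields $\|Sf\|_p\le C\|c\|_{\mathbf f^p}$. By Fatou's lemma, this extends to all $c\in\ell^2$.

The coefficient map is thus a bijection from $\{f\in L^2:Sf\in L^p\}$ onto $\ell^2\cap\mathbf f^p$, with equivalent quasi-norms. The space $\mathbf f^p$ is complete, and finitely supported sequences are dense in it. Taking completions proves (a). ∎

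## 7. Consequences of pointwise kernel bounds

**Lemma 7.1.** *(G) implies (OD) and (LC).*

*Proof.* The operation $\operatorname{ad}_\rho^k$ multiplies a kernel by $(\rho(x)-\rho(y))^k$. So $e^{-r^mL}$ is local, by Schur's test. The formula
$$R_r=\int_0^\infty e^{-u}e^{-ur^mL}\,du$$
and (2.3) show that $R_r$ is local. Now Lemma 2.1(a), whose proof does not use (OD), gives (OD).

The squared Hilbert–Schmidt norm of $1_{B(x,r)}e^{-ur^mL}$ is at most $C\max(1,u^{-D/m})$. Discarding $u<\varepsilon$ in the integral, we see that $1_{B(x,r)}R_r$ is within $C\varepsilon$ of an operator of Hilbert–Schmidt norm at most $C_\varepsilon$. Such an operator is within $C_\varepsilon/\sqrt k$ of one of rank at most $k$. This gives (LC). ∎

We will use two elementary facts.

- If a kernel $K$ satisfies the bounds in (G), then $V(x,r)^{1/2}K(x,\cdot)$ and $V(x,r)^{1/2}K(\cdot,x)$ are bumps of every order at $B(x,r)$.
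- The inner product of two $N$-bumps at $B(x,r)$ and $B(y,r)$ has modulus at most $C(1+d(x,y)/r)^{-N}$.

With Lemma 2.1(a), they give the following rule.

**(∗)** *If $K_1,K_2$ have kernels satisfying the bounds in (G) at scale $r$, and $T$ is local, then the kernel of $K_1TK_2$ satisfies those bounds too.*

**Proof of Theorem C(c).** Let $k$ be the least integer greater than $D/m$. The formula
$$R_r^k=\frac1{(k-1)!}\int_0^\infty u^{k-1}e^{-u}e^{-ur^mL}\,du$$
and doubling show that the kernel of $R_r^k$ satisfies the bounds in (G). For $|l|\le M-k$,
$$(r_j^mL)^l\psi_\lambda=R_j^k\big(R_j^{M-k-l}H_j^{M+l}b_\lambda\big).$$
The function in parentheses is an $M$-bump, so the two facts above give the estimate. The argument for $\tilde\psi_\lambda$ is the same. For $l\ge0$, this proof does not use injectivity. ∎

**Proof of Theorem C(b).** We first extend (G) to complex times. Let $|\arg z|$ be small, and put $r^m=|z|/4$ and $w=z-2r^m$. Represent $e^{-wL}$ by Cauchy's formula on the boundary of
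$$\{|\arg\zeta|<\vartheta\}\cup\{|\zeta|<r^{-m}\}.$$
By (6.1), $e^{-wL}$ is local at scale $r$. By (∗), the kernel of $e^{-zL}=e^{-r^mL}e^{-wL}e^{-r^mL}$ satisfies the bounds in (G).

We now use the theorem of Duong and McIntosh [DM, Theorem 6]. It states that (FC), together with these kernel bounds on a sector, implies
$$\|g(L)\|_{L^p(\Omega)\to L^p(\Omega)}\le C_p\|g\|_\infty\qquad(1<p<\infty)$$
for $g$ bounded and holomorphic on the right half-plane. Apply this to finite sums $\sum_j\pm q(r_j^mz)$. Khintchine's inequality gives
$$\Big\|\Big(\sum_j|Q_jf|^2\Big)^{1/2}\Big\|_p\le C\|f\|_p\qquad(f\in L^2\cap L^p).$$

Write $\langle f,\tilde\psi_\lambda\rangle=\langle Q_jf,v_\lambda\rangle$, where $v_\lambda=(Q_j^*)^{M-1}\tilde b_\lambda$. As in the proof of (c),
$$|v_\lambda(x)|\le C\mu(B_\lambda)^{-1/2}(1+d(x,x_\lambda)/r_j)^{D/2-M}.$$
Hence $h_j\le C\mathcal M(Q_jf)$. The Fefferman–Stein inequality gives $\|(\langle f,\tilde\psi_\lambda\rangle)\|_{\mathbf f^p}\le C\|f\|_p$. The same argument for $L^*$ gives $\|(\langle g,\psi_\lambda\rangle)\|_{\mathbf f^{p'}}\le C\|g\|_{p'}$.

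Since $\sum|c_\lambda c'_\lambda|\le\|c\|_{\mathbf f^p}\|c'\|_{\mathbf f^{p'}}$, duality yields $\|\sum c_\lambda\psi_\lambda\|_p\le C\|c\|_{\mathbf f^p}$. Thus analysis and synthesis both extend boundedly. Their compositions are the identity on $L^2\cap L^p$ and on finitely supported sequences, respectively, and so everywhere by density. ∎

We close with the case of the sphere. For $n=1$, the following statement is classical, via periodized Meyer wavelets.

**Corollary 7.2.** *The space $L^2(\mathbb S^n)$ has an orthonormal basis consisting of a constant and spherical polynomials $\psi_\lambda$, $\lambda\in\Lambda_j$, of degree at most $\delta^{-j-2}$, which satisfy (W1) and*
$$|\psi_\lambda(x)|\le C_N\,\delta^{-jn/2}\big(1+\delta^{-j}d(x,x_\lambda)\big)^{-N}\qquad\text{for every }N.$$
*Ordered by level, it is a Schauder basis of $C(\mathbb S^n)$ whose $i$-th element has degree $O(i^{1/n})$.*

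*Proof.* The Laplace–Beltrami operator satisfies (G) with $m=2$. Apply Theorem B and the proof of Theorem C(c). The levels $j\le-3$ are empty, because the first nonzero eigenvalue is $n$. So $V(x,r_j)\approx r_j^n$ on all nonempty levels, which gives the first assertion.

Every partial sum operator is some $P_j$ plus the projection onto part of level $j$. The latter is uniformly bounded on $C(\mathbb S^n)$, by (W1) and the pointwise estimate. By (4.2), $P_j=\Phi_{j+1}P_j\Phi_{j+1}$. Hence $P_j=R_j^kY_jR_j^k$ with $Y_j$ local and $k>n/2$. By (∗), the $P_j$ are uniformly bounded on $C(\mathbb S^n)$ as well.

The partial sums eventually reproduce each polynomial, so the system is a Schauder basis. Finally, an element of level $j$ has index $i>\operatorname{rank}P_j\ge c\,\delta^{-jn}$, by (4.2). This gives the degree bound. ∎
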